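# Optimal Truncation Errors for the Effective Bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract**

The effective bootstrap of ref. [1] drops the primaries above a cutoff $\Delta_*$ and replaces them by an error of order $\Delta_*^{4\Delta_\phi-1}|\rho|^{\Delta_*}$, justified only asymptotically. We determine the true size of this error. In any unitary CFT in $d\geq3$ dimensions it is at most of order $\Delta_*^{\,p}|\rho|^{\Delta_*}$, with
$$p=\max\Big(4\Delta_\phi-\tfrac d2-1,\;\;2\Delta_\phi+\tfrac{d-5}{2}\Big),$$
and with an extra logarithm when the two entries coincide. Away from that point we find the optimal upper and lower constants on the real axis, both attained by generalized free theories. We also prove an explicit bound valid at every finite cutoff, which keeps the truncated bootstrap a linear program. The results extend to $O(n)$ symmetry. They rest on a formula for the conformal blocks at $z=\bar z$ which also proves a conjecture of Rychkov and Yvernay.

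## 1 Introduction

Castedo Echeverri, von Harling and Serone [1], following a proposal of ref. [2], showed that many numerical bootstrap results can be recovered from the primaries below a modest cutoff $\Delta_*$. Their method samples the crossing equation at many points and replaces the heavy operators by an error bar. Both its strength and its validity therefore depend on a bound of the form $\Delta_*^{\,p}|\rho|^{\Delta_*}$ for the remainder of the conformal block expansion.

The exponential factor is known to be optimal [3], but the power has remained open. Ref. [3] obtained $p=4\Delta_\phi$. Ref. [4] lowered this to $4\Delta_\phi-\gamma$ whenever $(1-\rho^2)^\gamma$ times a block has a positive power series. It proved this for $\gamma=1$ in $d=3,4$, which is the value used in ref. [1], and conjectured it for $\gamma=3/2$ in $d=4$. Bounds at finite cutoff, relative to the full correlator, were given in ref. [5].

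Later work gives more. The bounds of ref. [7] on the $SL(2)$ OPE density imply $p=4\Delta_\phi-3/2$. The complex tauberian theorem of ref. [6] gains one power over the real one, and combining it with ref. [4] would give $4\Delta_\phi-2$. Ref. [6] also studies primaries of fixed spin, and refs. [10–12] prove spin-averaged results at fixed twist. Neither regime determines the remainder, which involves all spins and twists in a window of order one around $\Delta_*$. In two dimensions such windows have been treated with band-limited functions [8, 9]. Ref. [9] conjectured that similar bounds hold in higher dimensions and are saturated by generalized free fields, the obstacle being the conformal blocks. The truncation of individual blocks, recently controlled in ref. [13], is a separate problem.

In this paper we find the optimal power and, except at one value of $\Delta_\phi$, the optimal constant. Table 1 compares the exponents.

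| Origin | $p$ | 3D Ising | $d=4$, $\Delta_\phi=3/2$ |
|---|---|---|---|
| ref. [3] | $4\Delta_\phi$ | 2.07 | 6 |
| refs. [4, 1] | $4\Delta_\phi-1$ | 1.07 | 5 |
| implied by ref. [7] | $4\Delta_\phi-3/2$ | 0.57 | 4.5 |
| refs. [4] and [6] combined | $4\Delta_\phi-2$ | 0.073 | 4 |
| this paper (optimal) | eq. (4.1) | 0.036 | 3 |

*Table 1: Power of $\Delta_*$ in the bound on the remainder.*

Section 2 sets up the problem, gives the formula for the blocks and discusses generalized free theories and $O(n)$ symmetry. In section 3 we derive the bound at finite cutoff and the resulting bootstrap equations. The optimal asymptotic results are stated in section 4. Their proofs are in section 5, and section 6 contains our conclusions. The work is entirely analytic.

## 2 The Remainder of the Block Expansion

Let $\phi$ be a real scalar primary in a unitary CFT in $d\geq3$ dimensions, and set
$$\nu=\frac d2-1,\qquad \gamma=\frac{d-1}2,\qquad s=\Delta_\phi-\nu\geq0 .$$
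Its 4-point function is $G/(x_{12}^2x_{34}^2)^{\Delta_\phi}$, where
$$G=1+\sum_{\mathcal O}w_{\mathcal O}\,g_{\Delta,l},\qquad w_{\mathcal O}=\lambda_{\mathcal O}^2\geq0,\qquad G(u,v)=(u/v)^{\Delta_\phi}G(v,u). \tag{2.1}$$
We assume that finitely many primaries are exchanged below any given dimension. We use $u=z\bar z$, $v=(1-z)(1-\bar z)$ and $z=4\rho/(1+\rho)^2$. The blocks are normalized by $g_{\Delta,l}\sim r^\Delta$ for $\rho=\bar\rho=r\to0$.

We need three standard consequences of unitarity.

1. The expansion converges absolutely for $|\rho|,|\bar\rho|<1$ [3].
2. Each block is a nonnegative combination, over $k\geq0$ and spins $j$ with $|j-l|\leq2k$, of the Gegenbauer terms [2]
$$\sum_{m=0}^j\pi_{j,m}\,\rho^{\frac{\Delta+2k+j}2-m}\,\bar\rho^{\frac{\Delta+2k-j}2+m},\qquad \pi_{j,m}=\binom jm\frac{(\nu)_m(\nu)_{j-m}}{(2\nu)_j}. \tag{2.2}$$
3. Each block is a nonnegative combination of collinear terms $\bar\rho^{h'}\kappa_{J'}(\rho)$, where $\kappa_J(\rho)=\rho^J\,{}_2F_1(\frac12,J;J+\frac12;\rho^2)$ [12, 14]. The leading term as $\bar\rho\to0$ is $\pi_{l,0}\,\bar\rho^h\kappa_J(\rho)$, with $h=(\Delta-l)/2$ and $J=(\Delta+l)/2$.

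The remainder is
$$\mathcal T(\Delta_*,r)=\sum_{\Delta\geq\Delta_*}w_{\mathcal O}\,g_{\Delta,l}(r),\qquad 0<r<1. \tag{2.3}$$
By eq. (2.2), the remainder at any complex point is bounded in modulus by $\mathcal T(\Delta_*,\max(|\rho|,|\bar\rho|))$. Cauchy's formula then bounds its derivatives as well.

With $\rho=e^{-\beta_1}$ and $\bar\rho=e^{-\beta_2}$, crossing sends $\rho$ to $\tanh^2(\beta_1/4)$ and reads
$$G(\rho,\bar\rho)=\frac{G\big(\tanh^2\frac{\beta_1}4,\tanh^2\frac{\beta_2}4\big)}{\big(\sinh\frac{\beta_1}2\sinh\frac{\beta_2}2\big)^{2\Delta_\phi}}=\frac{1+O(|\beta_1\beta_2|^{\nu})}{\big(\sinh\frac{\beta_1}2\sinh\frac{\beta_2}2\big)^{2\Delta_\phi}} . \tag{2.4}$$
This continues $G$ holomorphically to $\beta_i\in\Omega_\Lambda=\{|{\rm Re}\,\beta|<2,\ |{\rm Im}\,\beta|<\Lambda\}\setminus(-\infty,0]$ for any $\Lambda<\pi$. The error term is uniform there, because all exponents in eq. (2.2) are at least $\nu/2$.

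### 2.1 Conformal Blocks on the Real Axis

Define
$$a=J-\tfrac12,\qquad b=h-\gamma,\qquad \sigma=a+b,\qquad B=b+1,\qquad q=r^2 .$$
For a unitary block with $\Delta>d-2$ we have $a>0$ and $a\geq b\geq-\frac12$. Take independent random variables $U\sim{\rm Beta}(\Delta-2\nu,\gamma)$ and $V_x\sim{\rm Beta}(x+\frac12,\frac12)$ for $x=a,b,\sigma$, with $V_{-1/2}=0$. Put $V=U^2V_aV_bV_\sigma$. We show in subsection 5.1 that
$$g_{\Delta,l}(r)=\frac{r^\Delta}{(1-q)^\gamma}\;\mathbb E\Bigg[\Big(\frac{1-qU}{1-q}\Big)^{\gamma-1}\sum_{k\geq0}\frac{(\frac12)_k}{k!}\Big(1+\frac{2k}{\Delta-\gamma}\Big)(qV)^k\Bigg]. \tag{2.5}$$
For $d=3$ this is the ${}_4F_3$ formula of ref. [4].

The logarithm of $(1-qU)/(1-q)$ is $\sum_{n\geq1}(1-U^n)q^n/n$, and $\gamma\geq1$. Hence **$(1-r^2)^{(d-1)/2}g_{\Delta,l}(r)$ has nonnegative coefficients for every unitary block with $\Delta\geq d-2$**, the endpoint following by continuity. For $d=4$ this is the conjecture of ref. [4].

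No larger exponent $\gamma'$ works. For a conserved current $V=0$, so the coefficient of $q$ would be $\gamma-\gamma'+O(1/\Delta)$, which is negative at large spin.

### 2.2 Generalized Free Theories

A generalized free theory (GFT) has primaries at $\Delta=2\Delta_\phi+2n+l$ with $l$ even. Their coefficients are known [16], and Stirling's formula gives two regimes. At fixed $n$ and large $l$,
$$w\simeq2D_n\,l^{\,p_1},\qquad p_1=2\Delta_\phi+\frac{d-5}2,\qquad D_n=\frac{4^{\Delta_\phi+1}\sqrt\pi\,\Gamma(\nu)}{\Gamma(\Delta_\phi)^2\,\Gamma(2\nu)}\,\alpha_n . \tag{2.6}$$
Here $\alpha_n=4^n(s)_n^2/[n!\,(2s+n-1)_n]$, with $\alpha_n=\delta_{n0}$ for $s=0$. These are the coefficients in the standard expansion
$$\Big(\frac{\rho}{(1-\rho)^2}\Big)^s=\sum_{n\geq0}\alpha_n\,\kappa_{s+n}(\rho). \tag{2.7}$$
When $n$ and $l$ are both large,
$$w\simeq\frac{32\pi\,4^\nu\,\Gamma(\nu)}{\Gamma(2\nu)\Gamma(\Delta_\phi)^2\Gamma(s)^2}\,(ab)^{2s-\frac32}\,l^{2\nu}\Delta^\nu . \tag{2.8}$$

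The sum over twists at fixed $\Delta$ thus behaves like $\sum_n n^{2s-3/2}$. For $s<1/4$ it is dominated by bounded twist, and for $s=1/4$ it produces a logarithm. For $s>1/4$ it is a Riemann sum in $l/\Delta$, with $ab\simeq(\Delta^2-l^2)/4$. The weight per unit dimension is then $D\Delta^{p_2}$, where
$$p_2=4\Delta_\phi-\frac d2-1=p_1+2s-\frac12,\qquad D=\frac{2^{6-4s}\,\pi^{3/2}\,\Gamma(2s-\frac12)}{\Gamma(\Delta_\phi)^2\,\Gamma(s)^2\,\Gamma(2s+\nu)} . \tag{2.9}$$
We will see that these numbers govern every CFT.

### 2.3 Extension to $O(n)$ Symmetry

For $\phi$ in the fundamental of $O(n)$, the sum rule of ref. [1] can be solved as
$$G_R(u,v)=(u/v)^{\Delta_\phi}\sum_{R'}M_{RR'}G_{R'}(v,u),\qquad M_{SS}=\frac1n,\quad M_{TS}=M_{AS}=\frac12,$$
where $S,T,A$ are the singlet, symmetric traceless and antisymmetric sectors. Each $G_R$ has a positive block expansion with spins of one parity. It obeys the estimate (2.4) with an overall factor $M_{RS}$.

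Section 5 uses nothing else. The results of section 4 therefore hold in each sector separately, with the constants multiplied by $M_{RS}$ and with odd spins in the sector $A$. In particular the singlet remainder carries a factor $1/n$, where the estimate of ref. [1] has $1/2$.

## 3 Bootstrapping at Finite Cutoff

Let $r_0=3-2\sqrt2$ be the crossing symmetric point and $G_0=G(r_0)$.

The asymptotic bound of ref. [1] can fail at finite $\Delta_*$. Take $\phi\propto\chi^{20}$, with $\chi$ a free scalar in $d=3$. The operators containing 40 fields have $\Delta\geq20$, and Wick's theorem gives their contribution to $G_0$ as $\sum_j\binom{20}{j}^22^{-j}>3\times10^7$. The bound of ref. [1] at this point is below 600 for every cutoff. The bound we now derive avoids this by allowing a subleading term proportional to $G_0$.

Assume that no exchanged scalar other than the identity has $\Delta<d-2$, as in the 3D central charge bounds of ref. [1]. Choose $0<\epsilon\leq\frac12$ with $re^\epsilon<1$, and put $m(x)=4\sinh^2(\epsilon/2)+x^2$. Then, **for every $\Delta_*>0$**,
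$$\mathcal T(\Delta_*,r)\leq\widehat{\mathcal R}(r)\equiv\frac53\,\frac{2^{4\Delta_\phi+\gamma}\,(re^\epsilon)^{\Delta_*}}{(1-r^2)^\gamma(1-r^2e^{2\epsilon})}\int_0^{3/2}\frac{1+\frac12G_0\,m(x)}{m(x)^{2\Delta_\phi-\gamma/2}}\,dx . \tag{3.1}$$

To prove it, use subsection 2.1 to write
$$\Phi(\beta)\equiv(1-e^{-2\beta})^\gamma\big(G(e^{-\beta})-1\big)=\int e^{-\beta E}d\mu(E),\qquad \mu\geq0 .$$
Then $(1-r^2)^\gamma\,\mathcal T\leq\int_{E\geq\Delta_*}r^Ed\mu$. The Fejér kernel
$$\Big(\frac{\sin(3E/4)}{3E/4}\Big)^2=\frac23\int_{-3/2}^{3/2}\Big(1-\frac23|t|\Big)e^{-itE}dt$$
is nonnegative and exceeds $4/5$ for $|E|\leq1$. Hence, for every interval $I$ of length 2,
$$\int_Ie^{-\epsilon E}d\mu\leq\frac53\int_0^{3/2}\Big(1-\frac23t\Big)|\Phi(\epsilon+it)|\,dt . \tag{3.2}$$

Set $\beta=\epsilon+it$ and $x=2\sin(t/2)$, so that $|\sinh(\beta/2)|^2=m(x)/4<1$. The crossed variable $\tilde r=\tanh^2(\beta/4)$ obeys
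$$|\tilde r|=\frac{\cosh\frac\epsilon2-\cos\frac t2}{\cosh\frac\epsilon2+\cos\frac t2}\leq r_0,\qquad |\tilde r|\leq\frac{m/4}{(1+\cos\frac34)^2}\leq\frac{r_0\,m}2 .$$
All nontrivial exchanged dimensions are at least 1, so $|G(\tilde r)-1|\leq\frac12m\,(G_0-1)$. We also have $|1-e^{-2\beta}|\leq4|\sinh(\beta/2)|$ and $4\Delta_\phi\geq2$. Eq. (2.4) then gives
$$|\Phi|\leq2^{4\Delta_\phi+\gamma}\,m^{\gamma/2-2\Delta_\phi}\big(1+\tfrac12G_0m\big).$$
Insert this in eq. (3.2) and use $(1-\frac23t)\,dt\leq\cos(t/2)\,dt=dx$. Summing over consecutive intervals above $\Delta_*$ gives eq. (3.1).

With $\epsilon=1/\Delta_*$ the bound is of order $\Delta_*^{4\Delta_\phi-(d+1)/2}r^{\Delta_*}$, up to a logarithm for the free 3D scalar. Its leading term is independent of $G_0$. It gains a factor $\Delta_*$ over ref. [1] in $d=3$ and a factor $\Delta_*^{3/2}$ in $d=4$.

The same proof covers two variants. Without the gap assumption, set $\gamma=0$ and replace the numerator of the integrand by $1+G_0$. In an $O(n)$ sector with the gap, replace it by $M_{RS}+\frac12m\,(1+\sum_{R'}|M_{RR'}|G_{R'}(r_0))$.

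Since $\widehat{\mathcal R}$ is affine in $G_0$, we can treat $G_0$ as one more unknown. With $\mathcal F_{\Delta,l}=v^{\Delta_\phi}g_{\Delta,l}(u,v)-u^{\Delta_\phi}g_{\Delta,l}(v,u)$, the truncated equations become
$$\Big|\sum_{\Delta<\Delta_*}w_{\mathcal O}\mathcal F_{\Delta,l}-u^{\Delta_\phi}+v^{\Delta_\phi}\Big|\leq v^{\Delta_\phi}\widehat{\mathcal R}(|\rho(z)|)+u^{\Delta_\phi}\widehat{\mathcal R}(|\rho(1-z)|),$$
$$0\leq G_0-1-\sum_{\Delta<\Delta_*}w_{\mathcal O}\,g_{\Delta,l}(r_0)\leq\widehat{\mathcal R}(r_0). \tag{3.3}$$
Sampled at any set of points, this is a linear program whose constraints hold exactly. The last inequality bounds $G_0$ by the light data as soon as the coefficient of $G_0$ in $\widehat{\mathcal R}(r_0)$ is below 1. That coefficient decreases exponentially with $\Delta_*$.

## 4 Results

Let $p=\max(p_1,p_2)$. The value $s=1/4$ corresponds to $\Delta_\phi=(2d-3)/4$. For every correlator as in section 2 with $s\neq1/4$, and every $0<r<1$,
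$$\boxed{\;r^2K(r)\leq\liminf_{\Delta_*\to\infty}\frac{\mathcal T(\Delta_*,r)}{\Delta_*^{\,p}\,r^{\Delta_*}}\leq\limsup_{\Delta_*\to\infty}\frac{\mathcal T(\Delta_*,r)}{\Delta_*^{\,p}\,r^{\Delta_*}}\leq K(r)\;} \tag{4.1}$$
where
$$K(r)=\begin{cases}\dfrac{2D}{(1-r^2)^{d/2+1}}, & s>\frac14,\\[3mm] \dfrac{2}{(1-r^2)^{(d+1)/2}}\displaystyle\sum_{n\geq0}D_n\;{}_2F_1\big(\tfrac12,s+n;s+n+\tfrac12;r^2\big), & s<\frac14 .\end{cases} \tag{4.2}$$
The GFT attains both outer inequalities, so neither the power nor the constants can be improved. For $s=1/4$ we have $\mathcal T=O(\Delta_*^{\,p}\log\Delta_*\;r^{\Delta_*})$, and the GFT attains this order.

For $s\neq1/4$ we also bound the weight of primaries in a window. If $I_E$ is the open or closed interval from $E$ to $E+L$, then
$$(L-2)D+o(1)\leq E^{-p}\sum_{\Delta\in I_E}w_{\mathcal O}\leq(L+2)D+o(1), \tag{4.3}$$
where $D\equiv\sum_nD_n$ if $s<1/4$. The GFT saturates these bounds for even $L$. This establishes the behaviour conjectured in ref. [9] for primaries summed over spin.

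### 4.1 The 3D Ising and $O(n)$ Universality Classes

For $s<1/4$ more is true. Suppose that $\Delta_*\to\infty$ while staying a fixed distance away from the lattice $2\Delta_\phi+2\mathbb Z$, and let $\hat\Delta$ be the next lattice point above it. Then
$$\mathcal T(\Delta_*,r)\sim K(r)\,\Delta_*^{\,p}\,r^{\hat\Delta}. \tag{4.4}$$
The remainder is thus asymptotically equal to that of the GFT. In the antisymmetric $O(n)$ sector the lattice is shifted by one.

The reason is that eq. (2.6) holds spin by spin in any CFT, for every $s\geq0$. For fixed $n$ and $0<\theta<2$,
$$\sum_{\text{spin }l,\ |\Delta-l-2\Delta_\phi-2n|<\theta}w_{\mathcal O}=\big(2D_n+o(1)\big)\,l^{\,p_1}\qquad(l\to\infty,\ l\text{ even}). \tag{4.5}$$
This is expected from analyticity in spin [17]. Ref. [12] proved its average over $l$, and ref. [18] studies the analogous question for 2D partition functions.

The Ising and $O(n)$ models all have $s<1/4$. For $\Delta_\phi=0.518$ and $r=r_0$, eq. (4.1) gives the envelope $19\,\Delta_*^{0.036}r_0^{\Delta_*}$. The leading term of the bound in ref. [1] is $8.4\,\Delta_*^{1.07}r_0^{\Delta_*}$. These two asymptotic expressions differ by a factor of about ten at $\Delta_*=20$.

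### 4.2 Four Dimensions

Here $p=2\Delta_\phi-\frac12$ for $\Delta_\phi<5/4$, and $p=4\Delta_\phi-3$ for $\Delta_\phi>5/4$. In the second range we gain $\Delta_*^2$ over ref. [1], and $\Delta_*^{3/2}$ over the bound that the conjecture of ref. [4] would have given there.

## 5 Details of the Derivation

Implied constants may depend on the correlator and on a test function. They never depend on the exchanged operator or on $E$, $N$, $k$. We take $E\geq1$ throughout.

### 5.1 The Formula for the Blocks

Let $c_i=\cosh\beta_i$, $P=c^2-1$ and $L=\partial_cP\partial_c$. The Casimir operators, eqs. (2.5) and (2.6) of ref. [19], become
$$\mathcal D_2=L_1+L_2+\frac{2\nu}{c_1-c_2}(P_1\partial_1-P_2\partial_2),\qquad \mathcal D_4=(c_1-c_2)^{-2\nu}(L_1-L_2)(c_1-c_2)^{2\nu}(L_1-L_2).$$
Their eigenvalues are $C_2=a^2+b^2-\frac12-\nu(\nu+1)$ and $C_4=[\sigma^2-\nu^2][(a-b)^2-\nu^2]$.

As in ref. [19], put $c_{1,2}=c\pm x$ and $g=f+\frac12x^2f_2+\dots$. The two equations give
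$$2\gamma Pf_2=2C_2f-Pf''-2d\,cf',\qquad 2\gamma(P\partial_c+d\,c)\big(Pf_2'+3cf_2+cf''+2f'\big)=C_4f .$$
Eliminating $f_2$ and setting $F=P^\nu f$, we find
$$\partial_c\Big\{P^2F'''+(6-4\nu)cPF''+\big[(2-6\nu-2C_2)P+4(1-\nu)^2c^2\big]F'+(2\nu-1)(4\nu+2C_2)cF\Big\}+C_4F=0 .$$
The operator on the left maps $\varphi^\nu_x=\Gamma(x+1-\nu)\,c^{\nu-x-1}$ to
$$(x^2-\sigma^2)\big(x^2-(a-b)^2\big)\varphi^\nu_x-\big[2(x+1)^2+1-2a^2-2b^2\big]\varphi^\nu_{x+2}+\varphi^\nu_{x+4}. \tag{5.1}$$
At fixed $a$ and $b$ these coefficients do not depend on the spacetime dimension.

The block is a series $F\propto\sum_kF_k\varphi^\nu_{\sigma+2k}$ with $F_0=1$. At $x=\sigma+2k$ the first coefficient in eq. (5.1) is $16k(\sigma+k)(a+k)(b+k)$, which is nonzero for $k\geq1$. So the $F_k$ are unique, rational in $a$ and $b$, and independent of $\nu$.

For $\nu=\frac12$, eq. (3.10) of ref. [4] states that
$$F\propto\sum_k\frac{(\frac12)_k(a+\frac12)_k(b+\frac12)_k(\sigma+\frac12)_k}{k!\,(a+1)_k(b+1)_k(\sigma+1)_k}\,e^{-(\sigma+\frac12+2k)\beta}. \tag{5.2}$$
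By rationality this extends from integer 3D spin to all our $a,b$. For $\Delta>2\nu$, Euler's integral gives
$$\varphi_x^\nu(c)=-\frac1{\Gamma(\gamma)}\int_c^\infty(c'-c)^{\gamma-1}\,\partial\varphi_x^{1/2}(c')\,dc',\qquad x\geq\sigma .$$
The series in $1/c$ converges absolutely for $c>1$, so the same integral maps eq. (5.2) to $F$ in dimension $d$. (For related uses of fractional integrals see ref. [15].)

Finally substitute $c'=\cosh t$ and $e^{-t}=rU$, so that $2(c'-c)=(1-U)(1-qU)/(rU)$. Using $\sigma+\frac12=\Delta-\gamma$ and $\mathbb EV_x^k=(x+\frac12)_k/(x+1)_k$ gives eq. (2.5).

### 5.2 Estimates for the Descendants

To isolate the primaries we remove half a power more than positivity allows:
$$g_{\Delta,l}(r)=\frac{r^\Delta H}{(1-q)^{d/2}},\qquad H=\sum_{k\geq0}e_kq^k,\qquad e_0=1 .$$
Put $y=1/q-1$, $\xi=1-U$, $\eta=1-V$ and $\zeta=\eta+V/(\Delta-\gamma)$. Summing the series in eq. (2.5) gives
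$$H=\mathbb E\big[(1+\xi/y)^{\gamma-1}(1+\eta/y)^{-3/2}(1+\zeta/y)\big]. \tag{5.3}$$
For $\Delta\geq d$ the Beta moments give $\mathbb E\xi^n\lesssim\Delta^{-n}$ and $\mathbb E(\xi+\eta+\zeta)^n\lesssim B^{-n}$ for each $n>0$. In particular $H=1+O(1/B)$ at fixed $r$. We claim that for $\Delta\geq d$ and $k\geq1$,
$$|e_k|\lesssim\frac{(1+k/\Delta)^\gamma}{B\,(1+k/B)^{5/4}},\qquad |e_{k+1}-e_k|\lesssim\frac{(1+k/B)^\gamma}{B^2}. \tag{5.4}$$

We have $e_k=\frac1{2\pi i}\oint H\,(1+y)^{k-1}dy$ around $[-1,0]$. We use the usual contour of singularity analysis [20]. It consists of the arc $|y|=1/(2k)$ with $|\arg y|\leq3\pi/4$, the two rays out to $(-1\pm i)/2$, and the major arc of $|1+y|=1/\sqrt2$. On it, $|1+x/y|\asymp1+x/|y|$ for $0\leq x\leq1$. Also $\oint|y|^\alpha|1+y|^{k-1}|dy|\lesssim k^{-\alpha-1}$ for any real $\alpha$.

Taylor's theorem applied inside the expectation gives, with $Z=1/(B|y|)$,
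$$|H-1|\lesssim Z(1+Z)^\gamma,\qquad |H-1-e_1/y|\lesssim Z^2(1+Z)^\gamma .$$
The first bound proves the estimate on $e_k$ for $k\leq B$. The second proves the estimate on differences, because there the integrand has an extra factor $y$ and the subtracted terms integrate to zero.

For $k>B$ we use $\eta\geq1-V_b$ and $\mathbb E(1-V_b)^{-1/4}\lesssim B^{1/4}$. These give $|H|\lesssim(B|y|)^{1/4}(1+1/(\Delta|y|))^\gamma$, which completes eq. (5.4).

There remain finitely many operators with $\Delta<d$, including the identity. The diagonal differential equation is Fuchsian, with exponents $0,0,-\nu,1-\nu$ at $z=1$ [19]. Allowing for logarithms, $H=O(|y|^{3/4-\nu})$, and the same contour gives $e_k=O(k^{\nu-7/4})=o(k^{p_1})$. These operators are therefore negligible in the sums over $e_k$ below.

### 5.3 Tauberian Tools

Let $\mathcal B$ be the class of functions $f(x)=\int\chi(t)e^{-itx}dt$ with $\chi\in C_c^\infty(-\pi,\pi)$. It contains nonnegative functions that exceed 1 on $[0,1]$. Put $f_E(x)=e^{1-x/E}f(x-E)$. The use of such functions follows refs. [8, 9].

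**(A) Smoothed sums.** Let $\Phi(\beta)=\int e^{-\beta x}d\mu(x)$ converge absolutely for ${\rm Re}\,\beta>0$, with $\mu$ a signed measure on $[0,\infty)$. Suppose that $\Phi$ extends to each $\Omega_\Lambda$ with $|\Phi|\lesssim M|\beta|^{-\alpha}$, $\alpha>0$. Then $|\int f_E\,d\mu|\lesssim ME^{\alpha-1}$. If moreover $\Phi=C\beta^{-\alpha}+O(|\beta|^{-\alpha'})$ with $0<\alpha'<\alpha$, then $E^{1-\alpha}\int f_E\,d\mu$ converges.

Indeed, $\int f_E\,d\mu=\int\chi(t)e^{1+itE}\Phi(1/E+it)\,dt$. One integration by parts and Cauchy's estimate $|\Phi'|\lesssim M|\beta|^{-\alpha-1}$ give the bound. For the second statement, subtract $Cx^{\alpha-1}dx/\Gamma(\alpha)$ from $\mu$.

**(B) From averages to windows.** Consider weights $w_i\geq0$ at positions $x_i\geq0$, with scales $B_i>0$ and real coefficients $e_{i,k}$, where $e_{i,0}=1$. Define
$$\mu=\sum_iw_i\delta_{x_i},\qquad \Xi(E)=\sum_iw_i\sum_{k\geq1}|e_{i,k}|\;\mathbf 1[E\leq x_i+2k\leq E+1].$$
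Suppose that for some $p>-1$:

1. $\mu([E,E+1])+\Xi(E)\lesssim E^p$, and $\mu([0,E])\sim AE^{p+1}/(p+1)$.
2. $E^{-p}\sum_{i,k}w_ie_{i,k}f_E(x_i+2k)$ converges for each $f\in\mathcal B$.
3. $B_i|e_{i,k}|+B_i^2|e_{i,k+1}-e_{i,k}|\lesssim(1+k/B_i)^\gamma$ for $k\geq1$.
4. The terms with $B_i<\theta E$ contribute to $E^{-p}\Xi(E)$ an amount whose $\limsup$ vanishes as $\theta\to0$.

Then $n(E)\equiv E^{-p}\int f(x-E)\,d\mu\to A\int f$ for each $f\in\mathcal B$.

To see this, consider the terms with $k\geq1$ in condition 2. By condition 4 we may drop those with $B_i<\theta E$, at a cost that vanishes with $\theta$. For the others, and for $k\lesssim E$, we have $e_{i,k}=O_\theta(E^{-1})$ with differences $O_\theta(E^{-2})$. Poisson summation gives $\sum_{k\in\mathbb Z}f(x+2k)=\frac12\int f$. Treating $|x_i-E|\leq\sqrt E$ separately and using the rapid decay of $f$, the total of these terms is
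$$\frac12\Big(\int f\Big)\sum_{B_i\geq\theta E,\ x_i<E}w_i\,e_{i,\lceil(E-x_i)/2\rceil}+O_\theta(E^{p-1/2}).$$
By conditions 1 and 3, this changes by $o(E^p)$ if $E$ is replaced by $E'=E+o(E)$ with the threshold $\theta E$ held fixed. Condition 2 therefore gives $n(E')-n(E)\to0$ whenever $E'/E\to1$. By condition 1, the average of $n(x)$ over $[E,(1+\delta)E]$ with weight $x^p$ tends to $A\int f$ for each $\delta>0$. The two statements together prove the claim.

**(C) Extremal functions.** Let $m\geq0$ be a measure with uniformly bounded mass on unit intervals, such that $\int f\,dm=A\int f$ for $f\in\mathcal B$. This identity extends to any $f=O(x^{-2})$ of exponential type $\pi$. Indeed, apply it to $f((1-\delta)x)\varphi(\delta x)$, with $\varphi\in\mathcal B$ and $\varphi(0)=1$, and let $\delta\to0$.

Graham and Vaaler [22] construct a majorant and a minorant of $r^x\mathbf 1_{x\geq0}$ in this class, with integrals $2/(1-r^2)$ and $2r^2/(1-r^2)$. Hence
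$$\frac{2Ar^2}{1-r^2}\leq\int_{x>0}r^xdm\leq\int_{x\geq0}r^xdm\leq\frac{2A}{1-r^2}. \tag{5.5}$$
Selberg's functions [22] likewise bound the mass of an interval of length $L$ between $(L-2)A$ and $(L+2)A$. If $m$ is supported on a lattice of spacing 2, testing with translates of $\sin^2(\pi x/2)/x^2$ shows that each atom equals $2A$.

### 5.4 The Collinear Expansion

For $\bar\rho=e^{-1/N}$ with $N\geq1$, write $G=\int\kappa_J(\rho)\,d\mu_N(J)$ with $\mu_N\geq0$. We show that
$$\mu_N([E-1,E])\lesssim N^{2\Delta_\phi}E^{2\Delta_\phi-3/2}, \tag{5.6}$$
and that at fixed $N$, for $f\in\mathcal B$,
$$E^{3/2-2\Delta_\phi}\int f(J-E)\,d\mu_N\to\frac{4\sqrt\pi}{\Gamma(\Delta_\phi)^2}\Big(\frac{4\bar\rho}{(1-\bar\rho)^2}\Big)^{\Delta_\phi}\int f . \tag{5.7}$$

Euler's integral gives $(1-\rho^2)^{1/2}\kappa_J=\rho^J\,\mathbb E(1+\eta/y)^{-1/2}$, where now $\eta=1-V_{J-1/2}$ and $y=\rho^{-2}-1$. Write this as $\rho^J\sum_k\varepsilon_k(J)\rho^{2k}$, with $\varepsilon_0=1$. Collapsing the contour onto the cut gives
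$$\varepsilon_k=-\frac1\pi\,\mathbb E\int_0^\eta\sqrt{\frac t{\eta-t}}\,(1-t)^{k-1}dt\qquad(k\geq1).$$
Thus $|\varepsilon_k|$ decreases from $|\varepsilon_1|=1/(4J+2)$, and
$$\sum_{k\geq0}\varepsilon_k=0,\qquad |\varepsilon_k|\lesssim\frac1{J+k},\qquad |\varepsilon_{k+1}-\varepsilon_k|\lesssim\frac1{(J+1)^2}\qquad(k\geq1). \tag{5.8}$$

The series for $\kappa_J$ shows that $\kappa_J(e^{-1/E})\gtrsim\sqrt E$ for $E/2\leq J\leq E$. Eq. (2.4) and a dyadic sum then give $\mu_N([0,E])\lesssim N^{2\Delta_\phi}E^{2\Delta_\phi-1/2}$. By eq. (5.8), the corresponding $\Xi(E)$ is $O(N^{2\Delta_\phi}E^{2\Delta_\phi-3/2})$. Applying (A) to $(1-\rho^2)^{1/2}G$, with $\alpha=2\Delta_\phi-\frac12$ and $f\geq0$, proves eq. (5.6).

The tauberian theorem of ref. [10], in the form of theorem B.1 of ref. [12], states the following. If $\mu\geq0$ and $\int\kappa_J\,d\mu\sim(1-z)^{-\Delta_\phi}$ as $z\to1$, then
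$$\int_0^E\sqrt{J+1}\,d\mu\sim\frac{2\sqrt\pi\,E^{2\Delta_\phi}}{\Gamma(\Delta_\phi)\Gamma(\Delta_\phi+1)} .$$
With eq. (2.4) and partial summation, this supplies the average in condition 1 of (B). Condition 2 follows from (A). Conditions 3 and 4 follow from eq. (5.8) and the bound on $\mu_N([0,E])$, taking $B_i=J+1$. This proves eq. (5.7).

### 5.5 The Upper Bound

For $N=1,2,4,\dots$, let class $N$ consist of the primaries with $\Delta\geq d$ and $N/2\leq B<N$. They have $\Delta\geq N$. Set $W_N(E)=E^{p_1}N^{2s-1/2}$. The key estimate is
$$\sum_{\text{class }N,\ E\leq\Delta\leq E+N}w_{\mathcal O}\lesssim N\,W_N(E)\qquad(E\geq N). \tag{5.9}$$
We prove it by showing that each block in this sum carries a large collinear weight.

For $1\leq k\leq B$ we have $\mathbb EV_x^k\geq1-k/(2B)\geq\frac12$ for $x=a,b,\sigma$. Also $\mathbb EU^{2k}\geq(\mathbb EU)^{2k}\gtrsim1$. The coefficient of $q^k$ in the expectation in eq. (2.5) is therefore $\gtrsim(k+1)^{-1/2}$. Including the factor $(1-q)^{-\gamma}$, the terms (2.2) with $k\leq B$ have total coefficient $\gtrsim N^{\nu+1}$.

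In each such term $j\lesssim E$, and $\pi_{j,m}\asymp[(m+1)(j-m+1)]^{\nu-1}(j+1)^{1-2\nu}$. So the monomials with $m\leq N$ carry a fraction $\gtrsim(N/E)^\nu$ of its weight. Their power of $\bar\rho$ is $h'\leq h+2k+m\lesssim N$.

These monomials arise from the first $N+1$ coefficients of collinear terms with $h'\lesssim N$ and $|J'-E|\lesssim N$. For any $\kappa_{J'}$, those coefficients sum to $O(\sqrt N)$. The block therefore has collinear weight $\gtrsim N^{2\nu+1/2}E^{-\nu}$ in this region.

In the same region $e^{-h'/N}\gtrsim1$. Since $2\Delta_\phi-\frac32>-1$, eq. (5.6) bounds the total collinear weight there by $O(N^{2\Delta_\phi+1}E^{2\Delta_\phi-3/2})$. Dividing the two estimates proves eq. (5.9).

Next, form $\Xi(E)$ from the primaries, with $x_i=\Delta$ and the $e_k$ of subsection 5.2. Let $\Xi_N$ be the contribution of class $N$, which vanishes for $N>E$. We bound it using eqs. (5.4) and (5.9).

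- For $\Delta\geq E/2$, the $i$-th window of length $N$ below $E$ contributes $\lesssim(1+i)^{-5/4}W_N(E)$.
- A dyadic range $\Delta\asymp E'$ below $E/2$ contributes $\lesssim(N/E)^{1/4}(E'/E)^{2\Delta_\phi-1}W_N(E)$. There are $O(\log(2E/N))$ such ranges, and $2\Delta_\phi\geq1$.

Hence
$$\Xi_N(E)\lesssim W_N(E). \tag{5.10}$$
Applying (A) to $(1-r^2)^{d/2}G(r)$, with $\alpha=p_2+1>0$, shows that
$$E^{-p_2}\sum_{\mathcal O}w_{\mathcal O}\sum_{k\geq0}e_k\,f_E(\Delta+2k)\quad\text{converges}. \tag{5.11}$$
Taking $f\geq0$ and bounding the terms with $k\geq1$ by eq. (5.10), we get
$$\sum_{E\leq\Delta\leq E+1}w_{\mathcal O}\lesssim\sum_{N\leq E}W_N(E)\lesssim\begin{cases}E^p,& s\neq\frac14,\\ E^p\log 2E,& s=\frac14.\end{cases} \tag{5.12}$$
Since $H$ is bounded at fixed $r$, this gives the claimed order of $\mathcal T$ in all cases. It remains to find the constants.

### 5.6 The Constant for $s>1/4$

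We first show that
$$\sum_{\Delta\leq E}w_{\mathcal O}\sim\frac{D\,E^{p+1}}{p+1}, \tag{5.13}$$
by comparing moments of the Casimirs with those of the GFT. (For other uses of OPE moments see ref. [21].)

By eq. (2.4), $G-G_{\rm GFT}=o(\epsilon^{-4\Delta_\phi})$ uniformly on $|\beta_i-\epsilon|\leq\epsilon/2$ as $\epsilon\to0$. The function $\mathcal D_2^i\mathcal D_4^j(G-G_{\rm GFT})$ is holomorphic there, being a locally uniformly convergent sum of blocks. Its value at $\beta_1=\beta_2=\epsilon$ is its mean over the circle $\beta_1=\epsilon$, $|\beta_2-\epsilon|=\epsilon/4$. On this circle Cauchy's estimates show that it is $o(\epsilon^{-4\Delta_\phi-2i-4j})$.

Now consider the measures $\epsilon^{4\Delta_\phi}\sum w_{\mathcal O}\,g_{\Delta,l}(e^{-\epsilon})\,\delta_{(\epsilon a,\epsilon b)}$ of the two theories. They have uniformly bounded exponential moments, because $e^{\epsilon\Delta/2}g_{\Delta,l}(e^{-\epsilon})\leq g_{\Delta,l}(e^{-\epsilon/2})$. Take any subsequence along which both converge. The limits are supported on $x\geq y\geq0$ and give equal integrals to all polynomials in $x^2+y^2$ and $(x^2-y^2)^2$.

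These are all the polynomials invariant under sign changes and exchange of $x$ and $y$. The symmetrized limits thus have equal moments. Since they have exponential moments, they coincide.

By eq. (5.3), $\epsilon^{d/2}g_{\Delta,l}(e^{-\epsilon})$ converges locally uniformly on $x\geq y>0$ to a positive continuous function. Indeed, $(1-U)/\epsilon$ and the rescaled variables $(1-V_{a,b,\sigma})/\epsilon$ converge to Gamma variables, with bounded moments. We may divide by this function. Hence $\epsilon^{p+1}\sum w_{\mathcal O}\delta_{(\epsilon a,\epsilon b)}$ has the same limit on $y>0$ as in the GFT.

By eq. (5.9), the operators with $\Delta\leq E$ and $B<\theta E$ have weight $O(\theta^{2s-1/2}E^{p+1})$. Letting $\theta\to0$ and using eq. (2.9) proves eq. (5.13).

All the conditions of (B) now hold, by eqs. (5.4) and (5.10)–(5.13). So every limit of the measures $E^{-p}\sum w_{\mathcal O}\delta_{\Delta-E}$ satisfies the hypothesis of (C) with $A=D$.

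Operators with bounded $B$ have weight $O(E^{p_1})=o(E^p)$ in a unit window, so we may replace $H$ by 1 in $\mathcal T$. Eqs. (4.1) and (4.3) then follow from (C), with eq. (5.12) controlling large $\Delta-\Delta_*$. For the GFT the limit measures are lattices with atoms $2D$, which saturate the bounds.

### 5.7 The Constant for $s<1/4$

We need the blocks at large spin and bounded twist. Let $\mathsf S$ be the shift $J\to J+1$. We claim that
$$\frac{g_{\Delta,l}}{\pi_{l,0}}=\bar\rho^\nu\kappa_{h-\nu}(\bar\rho)\,\big[(1-\bar\rho\,\mathsf S)(1-\bar\rho\,\mathsf S^{-1})\big]^{-\nu}\kappa_J(\rho)+O(1/J). \tag{5.14}$$
This holds for the coefficient of each $\bar\rho^{h+n}\kappa_{J+m}(\rho)$, uniformly for bounded $h$, and only $|m|\leq n$ occurs.

To prove it, set $\psi=(2c_2-2c_1)^\nu g_{\Delta,l}/\pi_{l,0}$. The quadratic Casimir equation becomes
$$\big(L_1+L_2-a^2-b^2+\tfrac12\big)\psi=2\nu(\nu-1)\frac{c_1c_2-1}{(c_1-c_2)^2}\,\psi .$$
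Expand $\psi=\sum\psi_{n,m}\,\kappa_{J+m}(\rho)\,\kappa_{h-\nu+n}(\bar\rho)$, with $\psi_{0,0}=1$, $n\geq0$, and $m+n$ even and nonnegative. The left side multiplies $\psi_{n,m}$ by $m(2a+m)+n(2b+n)$. On the right we use
$$2c_1\kappa_J=\kappa_{J-1}+\frac{4J^2}{4J^2-1}\,\kappa_{J+1}.$$
That side therefore involves only $\psi_{n',m'}$ with $n'<n$ and $|m-m'|\leq n-n'$, with bounded coefficients.

Induction on $n$ now gives $\psi_{n,m}=0$ for $m>n$, and $\psi_{n,m}=O(1/J)$ for $n\geq1$. For $m\neq0$ this is because the factor on the left is of order $J$. For $m=0$ that factor is at least 2, and the source from $\psi_{0,0}$ vanishes at leading order because
$$\int_0^{2\pi}\frac{c_2\cos t-1}{(c_2-\cos t)^2}\,dt=0 .$$
Since $2\bar\rho(c_2-c_1)=1-2c_1\bar\rho+\bar\rho^2$, eq. (5.14) follows.

Consider next the measures $E^{3/2-2\Delta_\phi}\sum w_{\mathcal O}\,\pi_{l,0}\,\delta_{(h,\,J-E)}$, and the larger measures built in the same way from all collinear terms. By eq. (5.6), any sequence $E\to\infty$ has a subsequence along which both converge on compact sets, to $m$ and $m'$. We may also assume that $E$ converges modulo 2.

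Eq. (5.7) gives $\int\bar\rho^hf(x)\,dm'$, where large $h$ is controlled by eq. (5.6) at a larger $\bar\rho$. By uniqueness of Laplace transforms, this fixes the measure $\int f(x)\,m'(dh,dx)$ in $h$.

Eq. (5.14) expresses this measure as $\int f(x)\,m(dh,dx)$ plus terms in which $h$ is raised by a positive integer and $f$ is translated. As in ref. [12], this triangular system has a unique solution, by induction on the integer part of $h$. For a solution proportional to $\int f$ the shift acts as 1, so eq. (2.7) gives
$$\int f(x)\,m(dh,dx)=\frac{4^{\Delta_\phi+1}\sqrt\pi}{\Gamma(\Delta_\phi)^2}\Big(\int f\Big)\sum_n\alpha_n\,\delta_{\Delta_\phi+n}(dh).$$
Thus $m$ is supported on $h=\Delta_\phi+n$. Since $J-h$ is even, each of these families lies on a lattice of spacing 2, and (C) fixes its atoms. With $\pi_{l,0}\sim l^{-\nu}\,\Gamma(2\nu)/\Gamma(\nu)$ this proves eq. (4.5). It also shows that twists in a compact set avoiding $2\Delta_\phi+2\mathbb Z_{\geq0}$ have weight $o(l^{p_1})$. So far we have not used $s<1/4$.

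It remains to show that for $s<1/4$ large twists cannot accumulate in a unit window. Fix a large power of two $N_0$, take $f\geq0$ with $f\geq1$ on $[0,1]$, and split the sum in eq. (5.11).

- The whole sum is $O(E^{p_2})=o(E^p)$.
- The terms with $B\geq N_0$ and $k\geq1$ are $O(N_0^{2s-1/2}E^p)$, by eq. (5.10).
- The terms with $B<N_0$ and $k>k_0$ are $O_{N_0}(k_0^{-1/4}E^p)+o(E^p)$, by the two estimates leading to eq. (5.10).
- For $B<N_0$ and $k\leq k_0$, eq. (5.3) gives $e_k\to\varepsilon_k(h-\nu)$ uniformly in $h$. By eq. (4.5), these terms divided by $E^p$ tend to $(\int f)\sum_nD_n\sum_{k\leq k_0}\varepsilon_k(s+n)$, with finitely many $n$. This vanishes as $k_0\to\infty$, by eq. (5.8).

Only the nonnegative terms with $B\geq N_0$ and $k=0$ are left. Therefore
$$\limsup_{E\to\infty}\;E^{-p}\sum_{B\geq N_0,\ E\leq\Delta\leq E+1}w_{\mathcal O}\lesssim N_0^{2s-1/2},$$
which vanishes as $N_0\to\infty$.

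We may thus compute $\mathcal T$ family by family. In family $n$ the weights are given by eq. (4.5), the dimensions approach $2\Delta_\phi+2\mathbb Z$, and $H\to(1-q)^{1/2}\,{}_2F_1(\frac12,s+n;s+n+\frac12;q)$. Summing the geometric series in $l$ gives eq. (4.4).

For general $\Delta_*$, at most one cluster of dimensions is cut by the threshold. Including or omitting it gives eq. (4.1), and counting clusters gives eq. (4.3). Both limits in eq. (4.1) are attained by letting $\Delta_*$ approach the lattice from either side.

## 6 Conclusions

We have determined the truncation error of the effective bootstrap. For $\Delta_\phi\neq(2d-3)/4$, the remainder of any unitary scalar correlator in $d\geq3$ lies asymptotically between the two envelopes of the generalized free theory. Below that value, which covers the 3D Ising and $O(n)$ models, it approaches the generalized free remainder itself away from the jumps. We have also replaced the asymptotic error bar of ref. [1] by the inequalities (3.3), which hold at any cutoff.

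Some questions remain. We have not found the optimal constant at $\Delta_\phi=(2d-3)/4$, nor the rate at which the limits in eq. (4.1) are approached. Rigorous numerical work must therefore use eq. (3.1), whose power exceeds the optimal one by $\min(2s,\frac12)$, or 0.036 for the Ising model. Off the real axis our bounds depend only on $|\rho|$, and angular cancellations may allow more. Finally, we have not solved the linear program (3.3), so its effect on the numerical bounds and operator dimensions of ref. [1] is still to be determined.
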